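\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\RF}{RF}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\ord}{ord}

\title{Residual Finiteness Growth in Free Metabelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
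The residual finiteness growth $\RF_G(r)$ of a finitely generated group $G$ measures how large a finite quotient is needed to detect a non-trivial element of length at most $r$. It is now understood for virtually nilpotent groups. For the most basic groups of exponential growth, such as free and free metabelian groups, even its exponent has been unknown.

We show that every non-abelian free metabelian group of finite rank, and every wreath product $\Z^m\wr\Z^d$, has residual finiteness growth $r^{1+o(1)}$. The analogous functions for arbitrary subgroups of finite index and for the lower central series are both $r^{1/2+o(1)}$. The main step is a bound that does not depend on the number of variables: a non-zero integer polynomial whose degree and sum of absolute coefficients are at most $n$ vanishes at $(1,\dots,1)$ to order at most $\sqrt n\,(\log n)^{O(1)}$. As an application, every number in $\{1,\frac32,2,\frac52,\dots\}$ is the exponent of a linear group commensurable with $\Z\wr\Z$.
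\end{abstract}

\section{Introduction}

A group $G$ is residually finite if each of its non-trivial elements survives in some finite quotient. When $G$ is finitely generated, Bou-Rabee \cite{BR} proposed to measure this by the residual finiteness growth $\RF_G$. Its value at $r$ is the least number such that every non-trivial element of word length at most $r$ survives in a quotient of at most that order. The survey \cite{DFP} gives an overview of the subject.

Der\'e and Matthys \cite{DM} proved that a virtually abelian group has growth $\log^k$. Here $k$ is the largest dimension of a complex irreducible constituent of the associated representation of a finite group. Together with Vandeputte \cite{DMV}, they went on to show that the growth of every virtually nilpotent group is an integer power of the logarithm. The growth is also known for arithmetic subgroups of Chevalley groups of higher rank \cite{BK}. Elsewhere, the bounds tend to differ by a power of $r$. For lamplighter groups $\Z/p\wr\Z$, the paper \cite{BCT} gives $r^{3/2}$ and $r^2$. For solvable minimax groups that are not virtually nilpotent, \cite{DM2} gives a linear lower bound and a polynomial upper bound. For a non-abelian free group $F$, the bounds of \cite{BT} and \cite{BR} are
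$$r^{3/2-o(1)}\preceq \RF_F(r)\preceq r^3,$$
and Bradford and Thom conjecture that $3/2$ is the true exponent.

The gap for free groups is a question about the size of a prime. The upper bound detects a word of length $r$ in $\SL(2,\F_p)$ with $p$ of size about $r$, while the exponent $3/2$ corresponds to $p$ of size about $\sqrt r$. The same question arises for the free metabelian group $F/F''$. Its elements are described by Laurent polynomials of degree at most $r$. Evaluating these over a field with about $r$ elements gives quotients of order about $r^2$, and we know of no better bound in the literature.

\begin{ques}\label{Q1}
What is the residual finiteness growth of a free metabelian group? Do primes of size about $\sqrt r$ suffice, and does the answer depend on the rank?
\end{ques}

We determine the exponent for all ranks. Write $\RF_G^{\leq}$ for the variant of $\RF_G$ in which the subgroups of finite index need not be normal. Write $\LC_G(r)$ for the least $c$ such that every non-trivial element of length at most $r$ survives in a nilpotent quotient of class $c$.

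\begin{thm}\label{thm_main}
Let $G$ be a finitely generated non-abelian subgroup of $\Z^m\wr\Z^d$, for instance a free metabelian group of finite rank at least two. Then
$$\RF_G(r)=r^{1+o(1)},\qquad \RF_G^{\leq}(r)=r^{1/2+o(1)},\qquad \LC_G(r)=r^{1/2+o(1)}.$$
\end{thm}

For finite extensions, the invariant $k$ of \cite{DM} reappears in a different role. Let $m,d\geq1$ and let $\varphi:H\to\GL(m,\Z)$ be a representation of a finite group. Letting $H$ act on every copy of $\Z^m$, we obtain a group $\Gamma_{\varphi,d}=(\Z^m\wr\Z^d)\rtimes H$. We call $\varphi$ \emph{split} if its irreducible constituents over $\Q$ stay irreducible over $\C$. All rational representations of symmetric groups are split.

\begin{thm}\label{thm_virtual}
Let $k$ be the largest dimension of an irreducible constituent of $\varphi$ over $\C$. If $d=1$ or $\varphi$ is split, then
$$\RF_{\Gamma_{\varphi,d}}(r)=r^{\frac{k+1}{2}+o(1)}.$$
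For $d=1$, the upper and lower bounds differ by a power of $\log r$.
\end{thm}

The difficulty lies in the upper bounds for $d\geq2$. They rest on the following result. We say that a Laurent polynomial $f=\sum_{x\in\Z^d}f(x)t^x$ with integer coefficients has \emph{size at most $n$} if $\sum_x|f(x)|\leq n$ and $|x|_1\leq n$ whenever $f(x)\neq0$.

\begin{thm}\label{thm_order}
There are absolute constants $A$ and $n_0$ with the following property. If $n\geq n_0$, then every non-zero Laurent polynomial of size at most $n$, in any number of variables, vanishes at $(1,\dots,1)$ to order at most $\sqrt n\,(\log n)^A$.
\end{thm}

In one variable, bounds of this type are classical; see Borwein, Erd\'elyi and K\'os \cite{BEK}. They are proved by constructing a polynomial of low degree with a sharp peak. K\'os, Ligeti and Sziklai \cite{KLS} and Zhang and Zhong \cite{ZZ} extended this method to $d$ variables, where it gives the exponent $d/(d+1)$. By the pigeonhole principle, that exponent is optimal if the coefficients $0,\pm1$ may fill a box of side $n$. We must therefore use that $f$ has few terms. We first show that a high order of vanishing forces the support of $f$ onto few lines. We then use congruences to extract from one of these lines a polynomial in one variable that still has small coefficients.

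Theorem \ref{thm_order} uses the bound of Binyamini, Cluckers and Novikov \cite{BCN} for integer points on curves. To pass from it to finite quotients, we use the Poisson--Dirichlet law for the prime factors of $p-1$, proved in the recent preprint \cite{OAI}. That law is needed only for the upper bounds on $\RF$ and $\RF^\leq$ when $d\geq2$. Our method does not determine $\RF_F$. It gives the square-root saving for all words outside $F''$, and says nothing about words in $F''$.

Section \ref{sec_rf} fixes the definitions, and Section \ref{sec_met} translates the problem into one about Laurent polynomials. Section \ref{sec_upper} proves Theorem \ref{thm_order} and the upper bounds. Section \ref{sec_lower} proves the lower bounds and completes the proofs of Theorems \ref{thm_main} and \ref{thm_virtual}. Applications and open questions follow in Sections \ref{sec_appl} and \ref{sec_open}.

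\section{Residual finiteness growth}\label{sec_rf}

Let $G$ be a group with a fixed finite generating set. We write $B_G(r)$ for the ball of radius $r$ and $G=\gamma_1(G)\geq\gamma_2(G)\geq\cdots$ for the lower central series.

\begin{df}
For a non-trivial element $g\in G$, consider the three numbers
$$\min\{[G:N]\mid g\notin N\lhd G\},\qquad \min\{[G:K]\mid g\notin K\leq G\},\qquad \min\{c\mid g\notin\gamma_{c+1}(G)\}.$$
Their maxima over the non-trivial elements of $B_G(r)$ are denoted by $\RF_G(r)$, $\RF^\leq_G(r)$ and $\LC_G(r)$ respectively.
\end{df}

For non-decreasing functions, $f_1\preceq f_2$ means that there is a $C>0$ with $f_1(r)\leq Cf_2(Cr)$ for all large $r$. A function has \emph{exponent} $\alpha$ if it equals $r^{\alpha+o(1)}$.

\begin{lemma}\label{lem_subgroup}
If $G_1$ is a finitely generated subgroup of $G_2$, then $\RF_{G_1}\preceq\RF_{G_2}$. The same holds for $\RF^\leq$ and $\LC$.
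\end{lemma}
\begin{proof}
We have $B_{G_1}(r)\subset B_{G_2}(Cr)$ for some $C$. Intersecting with $G_1$ preserves normality and does not increase the index. Finally, $\gamma_c(G_1)\subset\gamma_c(G_2)$.
\end{proof}

In particular, the exponents of these functions do not depend on the generating set.

\section{Residual finiteness growth of metabelian groups}\label{sec_met}

Put $R_d=\Z[t_1^{\pm1},\dots,t_d^{\pm1}]$. We identify $f=\sum f(x)t^x\in R_d$ with the finitely supported function $x\mapsto f(x)$ on $\Z^d$. We have
$$\Z^m\wr\Z^d=R_d^m\rtimes\Z^d,\qquad \Gamma_{\varphi,d}=R_d^m\rtimes(\Z^d\times H),$$
where $z\in\Z^d$ acts as multiplication by $t^z$ and $H$ acts through $\varphi$. As generators we take the standard bases of $R_d^m$ and $\Z^d$, together with $H$ in the second case. Let $F_d$ be the free group of rank $d$. By a theorem of Magnus \cite{Mag}, sending its $i$-th generator to the pair of $i$-th basis vectors embeds $F_d/F_d''$ in $\Z^d\wr\Z^d$.

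\begin{lemma}\label{lem_basic}
\begin{enumerate}
\item For an element of length at most $r$ in $\Gamma_{\varphi,d}$, the $m$ coordinates in $R_d$ have size $O(r)$.
\item Fix $v\in\Z^m$. If $f\in\Z[t_1]$ has degree less than $N$ and coefficients in $\{0,\pm1\}$, then $fv\in R_d^m$ has length $O(N)$.
\item Every non-abelian subgroup of $\Z^m\wr\Z^d$ contains a copy of $\Z\wr\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The component in $R_d^m$ of a word of length $r$ is a sum of at most $r$ terms $\pm t^x\varphi(h)e_i$ with $|x|_1\leq r$. This gives the first statement. For the second, take $N$ steps in the direction $t_1$, inserting $0$ or $\pm v$ at each step, and return. For the third, choose in the subgroup a non-trivial commutator $a\in R_d^m$ and an element $g\notin R_d^m$. Then $g$ acts as multiplication by some $t^z\neq1$. As $R_d$ is a domain, the elements $t^{iz}a$ with $i\in\Z$ are linearly independent. Hence $\langle a,g\rangle\cong\Z\wr\Z$.
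\end{proof}

\begin{df}
For $0\neq f\in R_d$, let $\ord f$ be the largest integer $\nu\geq0$ such that
$$\sum_{x\in\Z^d}f(x)P(x)=0\qquad\text{for all polynomials $P$ of degree less than $\nu$.}$$
\end{df}

Applying the operators $t_i\,\partial/\partial t_i$ shows that $\ord f$ is the order of vanishing of $f$ at $(1,\dots,1)$. By linearity, the coefficients of $P$ may be taken in any field of characteristic zero.

\begin{lemma}\label{lem_detect}
Let $g\in G=\Z^m\wr\Z^d$ and let $f\in R_d$ be a non-zero coordinate of $g$.
\begin{enumerate}
\item If $f(\xi)\neq0$ for some prime $p$ and some $\xi\in(\F_p^*)^d$, then $g$ survives in a subgroup of $\F_p\rtimes\F_p^*$. Moreover, $g$ lies outside a subgroup of $G$ of index at most $p$.
\item If $c\geq\ord f+1$, then $g\notin\gamma_{c+1}(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that $f$ is the $i$-th coordinate. Let $(f_1,\dots,f_m;z)\in G$ act on $\F_p$ by $y\mapsto\xi^zy+f_i(\xi)$. Then $g$ moves the point $0$, which proves the first statement. For $c\geq1$ we have $\gamma_{c+1}(G)=I^cR_d^m$ with $I=(t_1-1,\dots,t_d-1)$. The non-zero elements of $I^c$ have order of vanishing at least $c$, which proves the second.
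\end{proof}

\section{Proof of the upper bound}\label{sec_upper}

The first two subsections prove Theorem \ref{thm_order}. The third finds a small prime to which Lemma \ref{lem_detect} applies. We use two known results on plane curves. The first is a form of the Bombieri--Pila bound with quadratic dependence on the degree.

\begin{thm}[Binyamini--Cluckers--Novikov \cite{BCN}]\label{thm_BCN}
There are absolute constants $c$ and $\kappa$ such that, for $B>2$, an absolutely irreducible affine plane curve of degree $e$ over $\Q$ has at most $c\,e^2B^{1/e}(\log B)^\kappa$ integer points in $[-B,B]^2$.
\end{thm}

\begin{thm}[Kaltofen \cite{Kal}]\label{thm_Noether}
For $e\geq2$ there is a family of integer polynomials of degree at most $12e^6$ in the coefficients of a polynomial $P(X,Y)$ of degree at most $e$, with the following property. Over any field, they all vanish if and only if $P$ has degree less than $e$ or is reducible over the algebraic closure.
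\end{thm}

Set $A=\max\{3,\kappa+1\}$. In the first two subsections, $n$ exceeds a suitable absolute constant and all implied constants are absolute. We assume, for a contradiction, that
\begin{equation}\label{eq_assume}
0\neq f\in R_d\text{ has size at most }n\qquad\text{and}\qquad \ord f\geq\nu:=\lceil\sqrt n\,(\log n)^A\rceil.
\end{equation}
Let $S$ be the support of $f$, so that $|S|\leq n$.

\subsection{Reduction to a union of lines}

Let $u=(u_1,\dots,u_d)$ and $v=(v_1,\dots,v_d)$ be indeterminates and let $\K$ be an algebraic closure of $\Q(u,v)$. We use the generic projection
$$\pi:\Q^d\to\K^2:\ x\mapsto(u\cdot x,\,v\cdot x).$$
It is injective, and three points are collinear if and only if their images are. The first lemma is an argument of Cayley--Bacharach type; see \cite{EGH} for this circle of ideas.

\begin{lemma}\label{lem_CB}
The set $\pi(S)$ lies on a curve of degree at most $\sqrt{2n}$ with the following property. Each irreducible component of degree $e$ contains at least $e\nu/4$ points of $\pi(S)$ that lie on no other component.
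\end{lemma}
\begin{proof}
Let $P\in\K[X,Y]$ be a non-zero polynomial of minimal degree that vanishes on $\pi(S)$. Counting coefficients gives $\deg P\leq\sqrt{2n}<\nu/2$. Let $P_0$ be an irreducible factor, of degree $e$, and let $T$ be the set of points of $\pi(S)$ at which $P/P_0$ does not vanish. By minimality, $P$ is squarefree and $T$ is not empty. Put $b=\lfloor\nu/2\rfloor$. We claim that every polynomial of degree at most $b$ that vanishes on $T$ is divisible by $P_0$. The lemma follows from this, since then
$$|T|\geq\binom{b+2}{2}-\binom{b-e+2}{2}=\frac{e(2b-e+3)}{2}\geq\frac{e\nu}{4}.$$

Suppose that $P_1$ has degree at most $b$, vanishes on $T$ and is coprime to $P_0$. Homogenize $P_0$ and $P_1$, and choose a linear form $\lambda$ that vanishes at none of their finitely many common projective zeros. Modulo $\lambda$ they are coprime binary forms. Hence the ideal $(P_0,P_1,\lambda)$ contains every form of degree at least $e+b$.

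Fix $z\in T$ and take a form $U$ of minimal degree that vanishes on $T\setminus\{z\}$ but not at $z$. If $\deg U>e+b$, then $U\equiv\lambda U'$ modulo $(P_0,P_1)$, and the form $U'$ contradicts minimality. So $\deg U\leq e+b$. After dehomogenizing, $UP/P_0$ has degree less than $\nu$ and is non-zero at exactly one point of $\pi(S)$. Its composition with $\pi$ contradicts $\ord f\geq\nu$.
\end{proof}

To count points on these components, we specialize $u$ and $v$ to integers bounded by a power of $e$. This costs only a constant factor in Theorem \ref{thm_BCN}.

\begin{lemma}\label{lem_points}
Let $T\subset S$, and suppose that $\pi(T)$ lies on an irreducible curve over $\K$ of degree $e$, where $2\leq e\leq n$. Then $|T|=O(e^2n^{1/e}(\log n)^\kappa)$.
\end{lemma}
\begin{proof}
We may assume that $|T|>2e^2$. By B\'ezout's theorem, the equation $P$ of the curve spans the space of polynomials of degree at most $e$ that vanish on $\pi(T)$. This space is the solution set of a linear system in $\binom{e+2}{2}$ unknowns, whose entries lie in $\Z[u,v]$ and have degree at most $e$. By Cramer's rule we may take $P=P(u,v;X,Y)$ to have coefficients in $\Z[u,v]$ of degree at most $2e^3$.

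For $x\in T$, the polynomial $P(u,v;u\cdot x,v\cdot x)$ is zero. Differentiating it with respect to $u_i$ gives
\begin{equation}\label{eq_recover}
\frac{\partial P}{\partial u_i}(u,v;\pi(x))+x_i\,\Delta_x(u,v)=0,\qquad\text{where}\quad\Delta_x(u,v)=\frac{\partial P}{\partial X}(u,v;\pi(x)).
\end{equation}
As $P$ is irreducible over $\K$ and $e\geq2$, the polynomial $\partial P/\partial X$ is non-zero and coprime to $P$. By B\'ezout's theorem again, the set $T'=\{x\in T\mid\Delta_x\neq0\}$ has at least $|T|-e^2\geq|T|/2$ elements. Each $\Delta_x$ has degree at most $3e^3$.

Theorem \ref{thm_Noether} gives a non-zero $\Phi\in\Z[u,v]$ of degree at most $24e^9$ such that every specialization of $P$ with $\Phi\neq0$ is absolutely irreducible of degree $e$. Choose $(u^0,v^0)$ uniformly in $\{1,\dots,54e^9\}^{2d}$. For each $x\in T'$, the Schwartz--Zippel lemma shows that $\Phi\Delta_x$ is non-zero at $(u^0,v^0)$ with probability at least $1/2$. Fix a choice for which this happens for at least half of the points of $T'$.

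By \eqref{eq_recover}, each of these points $x$ is determined by $(u^0\cdot x,v^0\cdot x)$. We obtain at least $|T|/4$ distinct integer points on an absolutely irreducible curve of degree $e$, with coordinates bounded by $54e^9n$. Since $(54e^9)^{1/e}$ is bounded and $e\leq n$, Theorem \ref{thm_BCN} gives the result.
\end{proof}

\begin{prop}\label{prop_lines}
The set $S$ is covered by lines $L_1,\dots,L_J\subset\Q^d$, with $J\leq4n/\nu$, each of which contains at least two points of $S$ that lie on none of the others.
\end{prop}
\begin{proof}
Suppose that the curve of Lemma \ref{lem_CB} has a component of degree $e\geq2$. Lemma \ref{lem_points} then gives $\nu=O(e\,n^{1/e}(\log n)^\kappa)$. On the interval $2\leq e\leq\sqrt{2n}$, the function $e\,n^{1/e}$ first decreases and then increases, and it is $O(\sqrt n)$ at both ends. This contradicts $A\geq\kappa+1$.

So all components are lines. Each contains at least $\nu/4$ points of $\pi(S)$ that lie on no other, and hence there are at most $4n/\nu$ of them. The points of $S$ that $\pi$ maps to a given component span a line in $\Q^d$, and these are the required lines.
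\end{proof}

\subsection{Reduction to one variable}

Put $h=\lfloor\nu/(20\log n)\rfloor$. Since $A\geq3$, we have
\begin{equation}\label{eq_sizes}
h\geq\tfrac1{21}\sqrt n\,(\log n)^2\qquad\text{and}\qquad J\leq4\sqrt n\,(\log n)^{-3}.
\end{equation}
Let $S_j$ be the set of points of $S$ that lie on $L_j$ and on no other line. These sets are disjoint, so we may assume that $\sum_{x\in S_1}|f(x)|\leq n/J$. Fix $y\in S_1$ and write $L_1\cap\Z^d=\{y+sw\mid s\in\Z\}$, where $|w|_1\leq2n$. Define $g:\Q\to\Z$ by $g(s)=f(y+sw)$ if $y+sw\in S_1$, and $g(s)=0$ otherwise. Then $g$ is supported on the integers in $[-2n,2n]$, and
\begin{equation}\label{eq_g}
g(0)\neq0,\qquad\sum_s|g(s)|\leq n/J.
\end{equation}

For each $j\geq2$, choose distinct points $y_j,y_j'\in S_j$. As $y\notin L_j$, some $2\times2$ minor $\lambda_j(x)$ of the matrix with columns $x-y_j$ and $y_j'-y_j$ is non-zero at $x=y$. The affine function $\lambda_j$ vanishes on $L_j$. The polynomial $\lambda_j(y+sw)\in\Z[s]$ has coefficients of absolute value at most $4n^2$.

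Let $\mathcal B$ be the set of roots of these $J-1$ polynomials. Then $|\mathcal B|<J$ and $0\notin\mathcal B$. Write each $\beta\in\mathcal B$ in lowest terms as $a_\beta/b_\beta$, with $|a_\beta|\leq4n^2$ and $1\leq b_\beta\leq4n^2$. Put
$$\omega_\beta(s)=b_\beta s-a_\beta,\qquad W=\prod_{\beta\in\mathcal B}\omega_\beta.$$
On $[-2n,2n]$ we have $|\omega_\beta|\leq n^4$. The product $\prod_{j\geq2}\lambda_j$ has degree $J-1$ and vanishes on $S\setminus S_1$, and the parameter $s$ extends to an affine function on $\Q^d$. So \eqref{eq_assume} gives exponents $e_\beta\geq1$ such that
\begin{equation}\label{eq_weighted}
\sum_sg(s)\,P(s)\prod_{\beta\in\mathcal B}\omega_\beta(s)^{e_\beta}=0\qquad\text{whenever }\deg P\leq\nu-J.
\end{equation}
This is a relation in one variable, but its weights may be exponentially large in $J$. The next two lemmas replace the weights by small corrections to $g$ at the points of $\mathcal B$.

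For a prime $\ell$ and $\rho\in\F_\ell$, let $g_\ell(\rho)\in\Z$ be the sum of $g(s)$ over all integers $s$ in the class $\rho$. Modulo $\ell$, the indicator function of this class is the polynomial $1-(s-\rho)^{\ell-1}$. Using an integer lift of it in \eqref{eq_weighted}, we find that
\begin{equation}\label{eq_classes}
g_\ell(\rho)\equiv0\pmod\ell\qquad\text{if $\ell\leq\nu/2$ and $W(\rho)\neq0$ in $\F_\ell$.}
\end{equation}

For $\beta\in\mathcal B$, define
$$V_\beta(s)=\prod_{\beta'\in\mathcal B\setminus\{\beta\}}b_\beta\,\omega_{\beta'}(s),\qquad N_\beta=V_\beta(\beta),\qquad c_\beta=\frac1{N_\beta}\sum_sg(s)V_\beta(s).$$
The number $N_\beta=\prod_{\beta'\neq\beta}(b_{\beta'}a_\beta-a_{\beta'}b_\beta)$ is a non-zero integer, and $N_\beta c_\beta$ is an integer. The bounds above give
\begin{equation}\label{eq_heights}
|N_\beta|\leq n^{5J},\qquad|N_\beta c_\beta|\leq\sum_s|g(s)V_\beta(s)|\leq n^{7J}.
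\end{equation}

\begin{lemma}\label{lem_quadrature}
For every polynomial $P$ of degree at most $h$,
\begin{equation}\label{eq_quadrature}
\sum_sg(s)P(s)=\sum_{\beta\in\mathcal B}c_\beta P(\beta).
\end{equation}
Moreover, if $c_\beta\neq0$, then $\beta$ is an integer and $|\beta|\leq4n$.
\end{lemma}
\begin{proof}
Let $0\leq i\leq h$. By \eqref{eq_classes}, the integer $\sum_sg(s)W(s)s^i$ is divisible by every prime $\ell\leq\nu/2$. The product of these primes exceeds $\exp(\nu/4)$. The absolute value of the sum is at most $n^{1+4J}(2n)^h\leq n^{3h}<\exp(\nu/4)$, so the sum is zero. Now $P-\sum_\beta P(\beta)V_\beta/N_\beta$ vanishes on $\mathcal B$, so it is $W$ times a polynomial of degree at most $h$. This proves \eqref{eq_quadrature}.

Apply \eqref{eq_quadrature} to $P(s)=V_\beta(s)s^i$ with $i=h-J$. It shows that $N_\beta c_\beta\beta^i$ is an integer of absolute value at most $n^{7J}(2n)^i$. If $c_\beta\neq0$, then $N_\beta c_\beta$ is a non-zero integer divisible by $b_\beta^i$. Hence
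$$b_\beta\leq n^{7J/i}\qquad\text{and}\qquad|\beta|\leq2n\cdot n^{7J/i}.$$
By \eqref{eq_sizes} we have $n^{7J/i}<2$, which ends the proof.
\end{proof}

So far, the $c_\beta$ are rational numbers whose numerator and denominator may be exponentially large in $J$. We now use the choice of $L_1$ to show that they are small integers.

\begin{lemma}\label{lem_small}
Every $c_\beta$ is an integer of absolute value at most $n$.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the set of primes in $(\nu/4,\nu/2]$ that do not divide $b_\beta$. The primes in this interval exceed $\sqrt n$, so at most four are excluded. By the prime number theorem, $|\mathcal L|\geq\nu/(4\log n)$.

Take $\ell\in\mathcal L$ and let $\rho_\ell\in\F_\ell$ be the class of $\beta$. If $\rho\neq\rho_\ell$, then $V_\beta(\rho)=0$ or $W(\rho)\neq0$ in $\F_\ell$. So \eqref{eq_classes} gives
\begin{equation}\label{eq_congruence}
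N_\beta c_\beta\equiv\sum_{\rho\in\F_\ell}g_\ell(\rho)V_\beta(\rho)\equiv N_\beta\,g_\ell(\rho_\ell)\pmod\ell.
\end{equation}

We claim that the integer $g_\ell(\rho_\ell)$ takes the same value for many primes $\ell$. An integer $s\neq\beta$ lies in the class $\rho_\ell$ exactly when $\ell$ divides $\omega_\beta(s)$. If $g(s)\neq0$, then $0<|\omega_\beta(s)|\leq n^4$, so this happens for at most $8$ primes in $\mathcal L$. By \eqref{eq_g},
$$\sum_{\ell\in\mathcal L}|g_\ell(\rho_\ell)-g(\beta)|\leq\frac{8n}{J}.$$
At least half of the terms are therefore at most $Y=16n/(J|\mathcal L|)$. Hence some integer $z$, with $|z|\leq n$, equals $g_\ell(\rho_\ell)$ for at least
$$\frac{|\mathcal L|}{4Y+2}\geq\min\left\{\frac{|\mathcal L|}{4},\ \frac{J|\mathcal L|^2}{128\,n}\right\}>16J$$
primes $\ell\in\mathcal L$. The last inequality holds because $|\mathcal L|/J$ and $|\mathcal L|^2/n$ tend to infinity with $n$.

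By \eqref{eq_congruence}, all these primes divide the integer $N_\beta c_\beta-N_\beta z$. Their product exceeds $n^{8J}$, while \eqref{eq_heights} bounds this integer by $n^{7J}+n^{5J+1}\leq n^{8J}$. So $c_\beta=z$.
\end{proof}

The classical argument in one variable now applies.

\begin{proof}[Proof of Theorem \ref{thm_order}]
Assume \eqref{eq_assume}. Let $\tilde g$ be obtained from $g$ by subtracting $c_\beta$ at each $\beta\in\mathcal B$. By Lemmas \ref{lem_quadrature} and \ref{lem_small}, $\tilde g$ takes integer values, is supported on the integers in $[-4n,4n]$, and satisfies $\sum_s|\tilde g(s)|\leq n^2$. It is non-zero, because $\tilde g(0)=g(0)$. By \eqref{eq_quadrature}, $\sum_s\tilde g(s)P(s)=0$ whenever $\deg P\leq h$.

Let $s_0$ be the largest point of the support of $\tilde g$, and let $T_h$ be the Chebyshev polynomial of degree $h$. The polynomial $P(s)=T_h\big(1+\frac{s-s_0+1}{4n}\big)$ has absolute value at most $1$ on the rest of the support. Therefore
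$$\frac12\Big(1+\frac1{\sqrt{2n}}\Big)^h\leq T_h\Big(1+\frac1{4n}\Big)\leq|\tilde g(s_0)P(s_0)|\leq n^2.$$
This gives $h=O(\sqrt n\log n)$, contradicting \eqref{eq_sizes}.
\end{proof}

\subsection{Finding a small prime}

Write $P^+(a)$ for the largest prime factor of $a$. We need the following special case of the Poisson--Dirichlet law, which was conjectured by Ford, Konyagin and Luca.

\begin{thm}[{\cite[Theorem 1.1]{OAI}}]\label{thm_PD}
Let $p$ be a uniformly chosen prime in $[3,x]$. As $x\to\infty$, the ratio $\log P^+(p-1)/\log(p-1)$ converges in distribution to the first coordinate of the Poisson--Dirichlet distribution with parameter one.
\end{thm}

This limit has density $1/u$ on $(1/2,1)$, and $\log(p-1)/\log x\to1$ in probability. So for $0<\delta<1/4$ there is a $c>0$ such that, for large $x$,
\begin{equation}\label{eq_PD}
\#\{p\leq x\mid x^{1-2\delta}<P^+(p-1)\leq x^{1-\delta}\}\geq c\,x/\log x.
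\end{equation}
The next proof passes from sums over residue classes to power sums. This step is familiar from work on reconstructing sequences and separating words \cite{Sco,Cha}.

\begin{prop}\label{prop_prime}
Let $\varepsilon>0$ and $N\geq1$, and let $n$ be large in terms of $\varepsilon$ and $N$. Let $0\neq f\in R_d$ have size at most $n$.
\begin{enumerate}
\item There are a prime $p$ with $\sqrt n<p\leq n^{1/2+\varepsilon}$ and a point $\xi\in(\F_p^*)^d$ with $f(\xi)\neq0$.
\item If $d=1$, then we can take $p\equiv1\pmod N$ and $\sqrt n<p\leq\sqrt n\,(\log n)^5$.
\end{enumerate}
\end{prop}
\begin{proof}
We start with an observation. Let $q>\sqrt n$ be an integer, and suppose that $f$ vanishes on $(\F_p^*)^d$ for two different primes $p\equiv1\pmod q$. Both fields contain the $q$-th roots of unity. By Fourier inversion on $(\Z/q)^d$, the sum of $f$ over any coset of $q\Z^d$ is divisible by both primes. Their product exceeds $n$, so all these sums are zero.

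For the first statement, choose $0<\delta<1/4$ so small that the number $x$ defined by $x^{1-2\delta}=n^{1/2+\delta}$ is at most $n^{1/2+\varepsilon}$. Suppose that $f$ vanishes on $(\F_p^*)^d$ for all primes $\sqrt n<p\leq x$. Consider the values $\ell=P^+(p-1)$ for the primes $p$ counted in \eqref{eq_PD}. Each value occurs at most $x^{2\delta}$ times, and the values that occur once account for at most $x^{1-\delta}$ primes $p$. Hence at least $c\,x^{1-2\delta}/(2\log x)$ primes $\ell$ occur twice or more. Each of them exceeds $\sqrt x$, so their product is at least $\exp(c\,n^{1/2+\delta}/4)$.

The observation applies to each such $\ell$. It shows that $\ell$ divides $\sum_yf(y)P(y)$ for every monomial $P$. This sum has absolute value at most $n^{1+\deg P}$. So it is zero as long as $(1+\deg P)\log n<c\,n^{1/2+\delta}/4$, which contradicts Theorem \ref{thm_order}.

For the second statement, put $M=\lceil\sqrt n\,(\log n)^2\rceil$. By the Siegel--Walfisz theorem, for each $1\leq j\leq(\log n)^2$ there are at least $c_1M/\log n$ integers $q\in(M,2M]$ for which $Njq+1$ is prime. Here $c_1>0$ does not depend on $j$ or $n$. The integers $q$ that occur for only one $j$ account for at most $M$ pairs $(j,q)$. So at least $c_2M/\log n$ integers $q$ occur twice or more, for some $c_2>0$. If the statement fails, the observation shows that $f$ vanishes at the complex $q$-th roots of unity for all these $q$. Each $q$ contributes at least $M/\log n$ primitive roots. This gives at least $c_2n(\log n)^2$ roots, whereas $f$ has at most $2n$ roots in $\C^*$.
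\end{proof}

\begin{thm}\label{thm_upper}
Let $\varepsilon>0$. The group $G=\Z^m\wr\Z^d$ satisfies
$$\RF_G\preceq r^{1+\varepsilon},\qquad\RF_G^\leq\preceq r^{1/2+\varepsilon},\qquad\LC_G\preceq\sqrt r\,(\log r)^A.$$
Let $\Gamma=\Gamma_{\varphi,d}$ and let $k$ be as in Theorem \ref{thm_virtual}. If $\varphi$ is split, then $\RF_\Gamma\preceq r^{(k+1)/2+\varepsilon}$. If $d=1$, then $\RF_\Gamma\preceq r^{(k+1)/2}(\log r)^{5(k+1)}$.
\end{thm}
\begin{proof}
An element of length at most $r$ outside $R_d^m$ survives in $H$ or in a cyclic group of order $O(\log r)$. So it suffices to consider $0\neq a\in R_d^m$. By Lemma \ref{lem_basic}, it has a non-zero coordinate of size at most $n$, where $n$ is a fixed multiple of $r$. The bounds for $G$ now follow from Lemma \ref{lem_detect}, Proposition \ref{prop_prime} and Theorem \ref{thm_order}.

For $\Gamma$, let $E=\Q$ in the split case, and let $E$ be the field of $|H|$-th roots of unity in the case $d=1$. Then $E^m$ is a direct sum of $H$-invariant subspaces of dimension at most $k$; in the second case this is Brauer's theorem on splitting fields. Proposition \ref{prop_prime}, with $N=|H|$, gives a prime $p>\sqrt n$ that splits completely in $E$ and a point $\xi$ with $0\neq a(\xi)\in\F_p^m$. For large $r$, the decomposition of $E^m$ reduces modulo a prime above $p$ to a decomposition of $\F_p^m$. Choose a summand $U$ in which $a(\xi)$ has a non-zero component. Evaluating at $\xi$ and projecting onto $U$ defines a homomorphism
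$$\Gamma\to U\rtimes(\F_p^*\times H)$$
in which $a$ survives. The target has order at most $|H|\,p^{k+1}$.
\end{proof}

\begin{rem}
Theorem \ref{thm_PD} is used only in the first part of Proposition \ref{prop_prime}. The Bombieri--Vinogradov theorem can replace it at a cost. It provides two primes $p\equiv1\pmod\ell$ with $p\leq\ell^{2+\delta}$ for almost all primes $\ell$. The proof only evaluates $f$ at $\ell$-th roots of unity, so the resulting quotient of $G$ has order at most $p\ell$. This gives $\RF_G\preceq r^{3/2+\varepsilon}$.
\end{rem}

\section{Proof of the lower bound}\label{sec_lower}

We construct short elements that die in all small quotients. A polynomial with many cyclotomic factors removes the parts of a quotient on which $t_1$ has eigenvalues of small order. Such factors were used for lamplighter groups in \cite{BCT}. A polynomial identity removes the parts that have small dimension.

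\subsection{Polynomials with many cyclotomic factors}

Over $\Z$ the coefficients contribute to the word length. We keep them small by a pigeonhole argument that goes back to Bloch and P\'olya \cite{BP}.

\begin{lemma}\label{lem_pigeon}
For all integers $M\geq1$ and $j\geq2$, there is a non-zero $f_{M,j}\in\Z[t]$ with coefficients in $\{0,\pm1\}$ and degree $O(M^2j^2\log(Mj))$ that is divisible by $(t^q-1)^j$ for every $1\leq q\leq M$.
\end{lemma}
\begin{proof}
To a subset $X\subset\{0,\dots,N-1\}$ attach the numbers
$$\sum_{x\in X,\ x\equiv a\ (\mathrm{mod}\ q)}x^i\qquad(0\leq a<q\leq M,\ \ 0\leq i<j).$$
This is a list of at most $M^2j$ integers in $[0,N^j]$, so there are at most $N^{2M^2j^2}$ possible lists. For $N=\lceil CM^2j^2\log(Mj)\rceil$ with $C$ a large constant, this is less than $2^N$. Take two different subsets with the same list, and let $f_{M,j}$ be the difference of their generating polynomials. For $i<j$ and $q\leq M$, the polynomial $(t\,d/dt)^if_{M,j}$ vanishes at all $q$-th roots of unity. So the monic polynomial $(t^q-1)^j$ divides $f_{M,j}$.
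\end{proof}

\subsection{Finite modules}

Let $V$ be a finite abelian group and $\tau$ an automorphism of $V$. The ring $\Z[\tau]$ of endomorphisms is finite and commutative, so it is a product of local rings $\mathcal O_i$. Accordingly $V=\bigoplus_iV_i$, where $V_i$ is a non-zero $\mathcal O_i$-module. Every endomorphism that commutes with $\tau$ preserves $V_i$ and acts $\mathcal O_i$-linearly on it. Let $q_i$ be the multiplicative order of $\tau$ in the residue field of $\mathcal O_i$. It divides the order of $\tau$.

\begin{lemma}\label{lem_local}
If $j\geq\log_2|V|$, then $(\tau^{q_i}-1)^jV_i=0$. If $V_i$ cannot be generated over $\mathcal O_i$ by fewer than $k$ elements, where $k\geq1$, then $|V_i|>q_i^k$.
\end{lemma}
\begin{proof}
The element $\tau^{q_i}-1$ lies in the maximal ideal of $\mathcal O_i$, so it is nilpotent on $V_i$. The images of its powers decrease strictly until they reach zero, which takes at most $\log_2|V|$ steps. The second statement follows from Nakayama's lemma, since the residue field has more than $q_i$ elements.
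\end{proof}

\begin{lemma}\label{lem_AL}
Let $\varphi$ and $k$ be as in Theorem \ref{thm_virtual}. There is an element $\sigma\in\Z[H]$ with $\varphi(\sigma)\neq0$ and the following property. If $\mathcal O$ is a commutative ring, then $\sigma$ annihilates every $\mathcal O[H]$-module that is generated over $\mathcal O$ by fewer than $k$ elements.
\end{lemma}
\begin{proof}
For $k=1$, take $\sigma=1$. For $k\geq2$, let $s$ be the standard polynomial of degree $2k-2$, that is, the alternating sum of all products of $2k-2$ distinct non-commuting variables. By the Amitsur--Levitzki theorem \cite{AL}, $s$ vanishes on matrices of size $k-1$ over any commutative ring, but not on complex matrices of size $k$. On an irreducible constituent of dimension $k$, the elements of $H$ span the full matrix algebra. As $s$ is multilinear, there are $h_1,\dots,h_{2k-2}\in H$ for which $\sigma=s(h_1,\dots,h_{2k-2})$ satisfies $\varphi(\sigma)\neq0$.

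If an $\mathcal O[H]$-module is a quotient of $\mathcal O^{k-1}$ as an $\mathcal O$-module, then the action of each $h_i$ lifts to a matrix of size $k-1$. Hence $\sigma$ acts as zero.
\end{proof}

\subsection{Proof of the main results}

\begin{thm}\label{thm_lower}
For all $\varphi$ and $d$, the group $\Gamma=\Gamma_{\varphi,d}$ satisfies $\RF_\Gamma\succeq(r/\log^3r)^{(k+1)/2}$. The group $G=\Z\wr\Z$ satisfies
$$\RF_G\succeq r/\log^3r,\qquad\RF_G^\leq\succeq(r/\log^3r)^{1/2},\qquad\LC_G\succeq(r/\log r)^{1/2}.$$
\end{thm}
\begin{proof}
Let $M\geq2$, $j=\lceil(k+1)\log_2M\rceil$ and $f=f_{M,j}$. Take $\sigma$ from Lemma \ref{lem_AL} and fix $v\in\Z^m$ with $\varphi(\sigma)v\neq0$. The element $a=f(t_1)\varphi(\sigma)v$ of $R_d^m$ is non-trivial, and it has length $O(M^2\log^3M)$ by Lemma \ref{lem_basic}. We claim that it dies under every surjection $\psi:\Gamma\to Q$ with $|Q|\leq M^{k+1}$.

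Let $V=\psi(R_d^m)$ and let $\tau$ be the automorphism of $V$ induced by $t_1$. It commutes with the action of $H$. The conjugation action of $Q$ on $V$ factors through $Q/V$, so the order of $\tau$ is at most $|Q|/|V|$. Consider a component $V_i$. If $q_i\leq M$, then $f(\tau)V_i=0$ by Lemma \ref{lem_local}. If $q_i>M$, then
$$|V_i|\leq|Q|/q_i<M^k<q_i^k.$$
In that case $V_i$ is generated by fewer than $k$ elements, so $\sigma V_i=0$. It follows that $\psi(a)=f(\tau)\sigma\psi(v)=0$, as claimed. Thus $\RF_\Gamma(CM^2\log^3M)>M^{k+1}$ for a constant $C$ and all $M\geq2$, which is the bound for $\Gamma$. Taking $m=d=1$ and $H$ trivial gives the bound for $\RF_G$.

Next we show that $f\in R_1$ lies in every subgroup $K\leq G$ of index at most $M$. Put $b=[G:KR_1]$ and $V=R_1/(K\cap R_1)$, so that $b|V|\leq M$. The group $K\cap R_1$ is normal in $KR_1$, so $t^b$ induces an automorphism $\tau$ of $V$. For each component $V_i$ we have $q_i<|V|$, and hence $bq_i\leq M$. Therefore $f=(t^{bq_i}-1)^jf_i$ for some $f_i\in R_1$. By Lemma \ref{lem_local}, the image of $f$ in $V$ has zero component in $V_i$. This holds for all $i$, so $f\in K$. The bound for $\RF^\leq_G$ follows.

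Finally, for every $j\geq2$ the element $f_{1,j}$ has length $O(j^2\log j)$ and lies in $(t-1)^jR_1=\gamma_{j+1}(G)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_virtual}]
Let $G$ be as in Theorem \ref{thm_main}. By Lemma \ref{lem_basic}, there are embeddings $\Z\wr\Z\leq G\leq\Z^m\wr\Z^d$. By Lemma \ref{lem_subgroup}, $G$ inherits the lower bounds of Theorem \ref{thm_lower} and the upper bounds of Theorem \ref{thm_upper}. As $\varepsilon$ is arbitrary, this gives the three exponents. Theorem \ref{thm_virtual} is the combination of the bounds for $\Gamma$ in the same two theorems.
\end{proof}

\section{Applications and examples}\label{sec_appl}

Neither Theorem \ref{thm_order} nor Proposition \ref{prop_prime} depends on the number of variables. This gives a statement about words that is uniform in the rank.

\begin{cor}\label{cor_words}
Let $\varepsilon>0$ and let $n$ be large in terms of $\varepsilon$. Let $F$ be a free group of any rank and let $w\in F\setminus F''$ have length at most $n$. Then there is a prime $p\leq n^{1/2+\varepsilon}$ such that $w$ is not a law of $\F_p\rtimes\F_p^*$. Moreover, $w\notin\gamma_c(F)$ for $c\geq\sqrt n\,(\log n)^A+2$.
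\end{cor}
\begin{proof}
After a retraction we may assume that $F$ has finite rank $d$. Let $(f_1,\dots,f_d;z)$ be the image of $w$ under the Magnus embedding. Each letter of $w$ contributes one monomial, so each $f_i$ has size at most $n$. As $z_i=f_i(1,\dots,1)$ and $w\notin F''$, some $f_i$ is non-zero. Now apply Proposition \ref{prop_prime}, Theorem \ref{thm_order} and Lemma \ref{lem_detect}.
\end{proof}

So an element of $\gamma_c(F)$ outside $F''$ has length at least $c^{2-o(1)}$. The restriction is necessary, since Elkasapy and Thom \cite{ET} found non-trivial elements of $\gamma_c(F_2)$ of length $O(c^{1.45})$.

The hypothesis of Theorem \ref{thm_main} can be checked without writing down an embedding.

\begin{cor}
Let $G$ be finitely generated and let $K$ be a non-trivial abelian normal subgroup with $G/K\cong\Z^d$, where $d\geq1$. If $K$ is torsion-free as a module over $\Z[G/K]$, then the conclusions of Theorem \ref{thm_main} hold for $G$.
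\end{cor}
\begin{proof}
Fix $y\in G\setminus K$, with image $z\in\Z^d$. The map $g\mapsto(gyg^{-1}y^{-1},gK)$ is a homomorphism $G\to K\rtimes\Z^d$. On $K$ it is multiplication by $1-t^z$, so it is injective and $G$ is not abelian. The $R_d$-module $K$ is finitely generated, because $\Z^d$ is finitely presented. Being torsion-free, it embeds in some $R_d^m$.
\end{proof}

By \cite{DM}, the groups commensurable with $\Z^m$ have only finitely many residual finiteness growths. The commensurability class of $\Z\wr\Z$ behaves differently.

\begin{cor}
For every $k\geq1$ there is a linear group, commensurable with $\Z\wr\Z$, whose residual finiteness growth equals $r^{(k+1)/2}$ up to a power of $\log r$.
\end{cor}
\begin{proof}
Let $\varphi$ be the action of the symmetric group on $k+1$ letters on the vectors of $\Z^{k+1}$ with coordinate sum zero, as in \cite{DM}. It is absolutely irreducible of dimension $k$, so Theorem \ref{thm_virtual} gives the growth of $\Gamma_{\varphi,1}$. This group contains $\Z^k\wr\Z$ with finite index, and so it is linear over $\Q(t)$. Finally, $\Z^k\wr\Z$ is isomorphic to the subgroup $R_1\rtimes k\Z$ of index $k$ in $\Z\wr\Z$.
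\end{proof}

\begin{ex}
The case $k=2$ gives a linear group with exponent $3/2$, the value conjectured for free groups. Bradford \cite{Bra} asks whether $\alpha$ must be an integer when $\RF_G$ is equivalent to $r^\alpha$. This example gives a negative answer up to logarithmic factors.
\end{ex}

\section{Open questions}\label{sec_open}

The main problem remains the free group. By Corollary \ref{cor_words}, only words in $F''$ are left to consider. Their matrix entries in $\SL(2)$ are polynomials whose coefficients can be exponentially large, so Proposition \ref{prop_prime} does not apply to them.

\begin{ques}
Is there an $\varepsilon>0$ such that, for large $n$, every non-trivial word of length $n$ fails to be a law of $\SL(2,\F_p)$ for some prime $p\leq n^{1-\varepsilon}$?
\end{ques}

Large coefficients already occur in metabelian groups that do not embed in any $\Z^m\wr\Z^d$. Baumslag's finitely presented metabelian group is a natural test case.

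\begin{ques}
Let $\Z^2$ act on $\Z[t,t^{-1},(1+t)^{-1}]$ through multiplication by $t$ and $1+t$. Does the residual finiteness growth of the semidirect product have exponent $1$?
\end{ques}

The assumption that $\varphi$ is split enters only through the choice of the prime. A version of \eqref{eq_PD} for primes $p\equiv1\pmod{|H|}$ would give Theorem \ref{thm_virtual} for all $\varphi$ and $d$. Finally, our bounds leave room for a dependence on the rank inside the factor $r^{o(1)}$.

\begin{ques}
Do all non-abelian free metabelian groups of finite rank have the same residual finiteness growth as $\Z\wr\Z$, up to equivalence?
\end{ques}

\end{document}
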